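\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\eps}{\varepsilon}

\title{King walks avoiding a quadrant: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet-M\'elou and Wallner proved that king walks avoiding the negative
quadrant are counted, up to an explicit D-finite term, by two algebraic series
of degree $216$. Their proof relies on heavy computer algebra. We give a short
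proof of their full theorem, exact degrees included, which can be checked by
hand. We keep the functional equation linear, and solve it in closed form in
terms of the roots of one cubic polynomial.
\end{abstract}

\section{Introduction}

The enumeration of lattice walks in the cone
$\Cc=\{(i,j): i\ge0 \text{ or } j\ge0\}$ began with
Bousquet-M\'elou's solution of the simple and diagonal models~\cite{BM16}. For
both, the generating function becomes algebraic once a combination of quadrant
generating functions is subtracted from it. Bousquet-M\'elou and
Wallner~\cite{BMW20,BMW21} then proved the same for \emph{king walks}, whose
step set is $\{-1,0,1\}^2\setminus\{(0,0)\}$.

Several other approaches to three-quadrant walks are now available. Raschel and
Trotignon~\cite{RT19} obtained integral expressions for some diagonally
symmetric models, and Bousquet-M\'elou~\cite{BM21} solved six models using
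invariants. Neither paper covers the king. Elvey Price~\cite{EP22} used
elliptic functions to determine the nature, in the two endpoint variables, of
the generating function of every non-singular small step model. Xu~\cite{Xu25}
studied when such problems reduce to polynomial equations with one catalytic
variable. To our knowledge, the only proof of the theorem below is still the
one in~\cite{BMW20,BMW21}.

All our walks start at $(0,0)$. As in~\cite{BMW20}, a walk in $\Cc$ may not
step between $(-1,0)$ and $(0,-1)$. Let $C(x,y)$ count king walks in $\Cc$ by
their length (variable $t$) and their endpoint (variables $x,y$). Let $Q(x,y)$
count in the same way those that stay in the first quadrant; this series is
D-finite~\cite{BMM10}. Throughout the paper we write
\[
\bx=\frac1x,\quad \by=\frac1y,\quad X=x+1+\bx,\quad Y=y+1+\by,\quad
\eps=\frac t{1+t},\quad \lambda=\frac1\eps .
\]
The \emph{kernel} of the model is $K=1-t(XY-1)=t(\lambda-XY)$.

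\begin{theorem}[Bousquet-M\'elou and Wallner {\cite[Thm.~1]{BMW20}}]
\label{thm:main}
Define $P(x,y)$ and $M(x,y)$ in $\Q[x,y][[t]]$ by writing the generating
functions of king walks in $\Cc$ that end in the first quadrant, and at a
negative abscissa, respectively as
\[
\frac13\,Q(x,y)+P(x,y)\qquad\text{and}\qquad
-\frac{\bx^2}3\,Q(\bx,y)+\bx M(\bx,y).
\]
Put $s=tM(0,0)$ and $m=tM_x(0,0)$. Then
\begin{equation}\label{eq:P}
P(x,y)=\bx\big(M(x,y)-M(0,y)\big)+\by\big(M(y,x)-M(0,x)\big),
\end{equation}
and $M$ is the only series of $\Q[x,y][[t]]$ such that
\begin{multline}\label{eq:M}
yK\big(2M(x,y)-M(0,y)\big)=\frac{2xy}3-2tXM(x,0)+tYM(y,0)\\
+t(x-\bx)yYM(0,y)-(y+\by-2\bx)s-m .
\end{multline}
The series $P(x,y)$ and $M(x,y)$ are algebraic of degree $216$ over
$\Q(x,y,t)$. The series $M(x,0)$ and $M(0,x)$ have degree $72$ over $\Q(x,t)$,
and $M(0,0)$ and $M_x(0,0)$ have degree $24$ over $\Q(t)$.
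\end{theorem}

The original proof turns~\eqref{eq:M} into a cubic equation for $M(0,x)$ that
involves four unknown series in $t$. The generalized quadratic method then
yields a large polynomial system for these series. Its solution is guessed from
the numbers of walks of length up to $2000$, and checked by computer.

We never leave the linear setting, and we obtain the solution in closed form.
Let $u=t+\LO(t^2)$, $v=t+\LO(t^2)$ and $w=1+\LO(t)$ be the power series
defined by
\begin{equation}\label{eq:uvw}
\frac1u+18u-27u^3=\lambda+\frac9\lambda-2,\qquad
u=\frac{v(1+v+v^2)}{1+3v-v^3},\qquad w^2=1+4v-4v^3-4v^4 .
\end{equation}
These three series were discovered in~\cite{BMW20}. We borrow their
definitions, and prove everything that we need about them. Put
\begin{equation}\label{eq:ab}
b=\eps\,\frac{1+3v-v^3}{v(1-v^2)}=1+\LO(t),\qquad
a=2w\sqrt{\frac b{w^2+3}}=1+\LO(t),
\end{equation}
and
\begin{align}
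G(\xi;X)&=\xi^3+(a-bX)\xi^2+(b-a\eps X)\xi-\eps^2X,\label{eq:G}\\
F(\xi;X)&=a(b-2\eps)\Big(\xi-\frac\eps\xi\Big)
+b(b+\eps)\Big(\frac{\eps X}\xi-\frac\xi{\eps X}\Big)
+ab\Big(\eps X-\frac1X\Big).\label{eq:F}
\end{align}
We usually write $G(\xi)$ and $F(\xi)$, and $G'$ for $\partial G/\partial\xi$.
Finally, we replace $M(x,0)$ and $M(0,x)$ by
\begin{equation}\label{eq:UV}
V(x)=3tXM(x,0)+3m-sX+\bx+\lambda\,\frac{s-\bx}X,\qquad
U(x)=3txM(0,x)+\frac{2x+\bx-3s}X .
\end{equation}

\begin{theorem}\label{thm:explicit}
Let $\xi=\xi(x)=\bx+\LO(t)$ be the root of $G$ in $\Q(x)[[t]]$ with constant
term $\bx$. Then
\begin{equation}\label{eq:sol}
V(x)=\frac{w\,F(\xi)}{ab(b+\eps)},\qquad
U(x)=\frac{x-\bx}{X\,G'(\xi)}
\left(\frac{a(b-2\eps)}{b+\eps}(\eps X+\xi)-b(1+X\xi)\right),
\end{equation}
and
\begin{equation}\label{eq:sm}
1+2s=w\,\frac{b-\eps}{b+\eps},\qquad
1+\lambda-6m=(1+2s)\left(\frac{a(b-2\eps)}{b^2}
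+\frac{(b+\eps)^2}{ab\eps}\right).
\end{equation}
\end{theorem}

The first identity in~\eqref{eq:sm} reads $1+2s=w(1+2v)/(1+4v-2v^3)$, which is
the formula for $M(0,0)$ found in~\cite{BMW20}.

Several ideas come from earlier work. The reduction to~\eqref{eq:M} is that
of~\cite{BM16,BMW20}; we include its proof. Up to constant factors, $U$ and $V$
appear at the end of the proof in~\cite{BMW20}, where $U/3$ is called $T$ and
serves to remove the quadratic term of the cubic equation. Solving a linear
equation on the curve $K=0$ directly is the principle of the analytic
method~\cite{FIM99,EP22}. Our uniqueness argument is in the spirit of the
invariant lemma of~\cite{BBMR21}, and our three-term equation~\eqref{eq:three}
resembles the linear equation of the $O(n)$ loop model~\cite{EK95}. The
relation $G=0$ is Jacobi's cubic transformation in other coordinates. No result
from these sources is needed below.

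\paragraph*{Outline of the paper}
Section~\ref{sec:general} establishes~\eqref{eq:P} and~\eqref{eq:M}. In
Section~\ref{sec:king} we characterize $V$ by a linear equation and solve this
equation, which proves Theorem~\ref{thm:explicit}. The degrees are computed in
Section~\ref{sec:degrees}.

\paragraph*{Some definitions and notation}
For a ring $R$, we write $R[[t]]$ for the power series, and $R((t))$ for the
Laurent series, with coefficients in $R$. The symbols $\LO(x)$ and $\LO(X^j)$
refer to expansions in powers of $x$ or $X$ with coefficients in $\Q((t))$.
Recall that a Laurent polynomial invariant under $x\mapsto\bx$ is a polynomial
in $X$, and that $(x-\bx)^2=(X+1)(X-3)$.

We denote by $y_0$ the power series in $t$ defined by
$y_0=\eps X(1+y_0+y_0^2)$. It lies in $tX\,\Q[X][[t]]$, and $y=y_0$ gives
$Y=\lambda/X$, hence $K=0$. Let $\Hc$ be the space of series $f(x)$ such that
$x^2Xf(x)\in\Q[x]((t))$. For $f\in\Hc$, the series $f(y_0)$ is well defined in
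$\Q(x)((t))$. Both $U$ and $V$ belong to $\Hc$.

\section{Enumeration in the three-quarter plane}\label{sec:general}

\subsection{A functional equation with orbit sum zero}

Let $C_-(\bx)$ count walks in $\Cc$ that end on the negative $x$-axis, and
$C_{0,0}$ those that end at the origin. Appending one step to a walk, and
removing the forbidden moves, gives
\begin{align*}
xyK\,C(x,y)&=xy-txX\,C_-(\bx)-tyY\,C_-(\by)-tC_{0,0},\\
xyK\,Q(x,y)&=xy-txX\,Q(x,0)-tyY\,Q(y,0)+tQ(0,0),
\end{align*}
where we have used the $x/y$-symmetry. By the same symmetry,
\begin{align*}
\Ac(x,y)&:=xyC(x,y)-\tfrac13\big(xyQ(x,y)-\bx yQ(\bx,y)-x\by Q(x,\by)\big)\\
&\phantom{:}=xyP(x,y)+yM(\bx,y)+xM(\by,x).
\end{align*}
Since $K$ is invariant under $x\mapsto\bx$ and $y\mapsto\by$, the two equations
combine into
\begin{equation}\label{eq:A}
K\Ac(x,y)=\frac{2xy+\bx y+x\by}3-tXM(\bx,0)-tYM(\by,0)-tP(0,0).
\end{equation}
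The alternating sum of the right-hand side over the four pairs
$(x^{\pm1},y^{\pm1})$ is zero. Hence
\[
\Ac(x,y)-\Ac(\bx,y)+\Ac(\bx,\by)-\Ac(x,\by)=0.
\]
The terms of this identity with positive exponents in both $x$ and $y$
give~\eqref{eq:P}.

\subsection{Reduction to a quadrant-like problem}

The part of $\Ac$ with non-positive exponents in $x$ is $yM(\bx,y)$. The
coefficients of $x^0$ and $x^1$ in $\Ac$ are $yM(0,y)$ and
$yP(0,y)+M(\by,0)$. Thus, if we keep the non-positive powers of $x$
in~\eqref{eq:A} and then replace $x$ by $\bx$, we obtain
\begin{equation}\label{eq:MH}
yKM(x,y)=\frac{xy}3-tXM(x,0)+s\bx-t\bx yYM(0,y)+H(y),
\end{equation}
where $H(y)=tyYP(0,y)-tP(0,0)$. By~\eqref{eq:P},
\[
H(y)=tyYM_x(0,y)+tYM(y,0)-sY-2m,
\]
while the coefficient of $x^0$ in~\eqref{eq:MH} reads
\[
(1+t-tY)\,yM(0,y)-tyYM_x(0,y)=H(y)-s-m .
\]
Eliminating $M_x(0,y)$ gives
\[
2H(y)=(1+t-tY)\,yM(0,y)+tYM(y,0)-(y+\by)s-m.
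\]
We insert this in~\eqref{eq:MH} and use $1+t-tY=K+t(x+\bx)Y$. The result
is~\eqref{eq:M}.

Equation~\eqref{eq:M} expresses the coefficient of $t^n$ in $2M(x,y)-M(0,y)$,
and hence in $M(x,y)$, in terms of the previous one. It therefore has only one
solution.

\section{Solving the king model}\label{sec:king}

\subsection{A linear equation for $M(x,0)$ only}

In terms of $U$ and $V$, Equation~\eqref{eq:M} becomes
\begin{multline}\label{eq:MUV}
(x-\bx)YU(y)-2V(x)+V(y)\\
=(\lambda-XY)\left(3ty\big(2M(x,y)-M(0,y)\big)
-2\,\frac{s-\bx}X+\frac{s-\by}Y\right).
\end{multline}
Indeed, by~\eqref{eq:UV}, the left-hand side exceeds three times the right-hand
side of~\eqref{eq:M} by
\[
2(s-\bx)Y-(s-\by)X-2\lambda\,\frac{s-\bx}X+\lambda\,\frac{s-\by}Y .
\]
The right-hand side of~\eqref{eq:MUV} vanishes when $(x,y)$ is replaced by
$(x,y_0)$, $(\bx,y_0)$ or $(y_0,x)$. The sum of the first two specializations
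gives
\begin{equation}\label{eq:three}
V(x)+V(\bx)=V(y_0),
\end{equation}
and the third one then reads
\begin{equation}\label{eq:UfromV}
(y_0-\by_0)\,XU(x)=V(\bx)+V(y_0).
\end{equation}
Moreover, it is clear from~\eqref{eq:UV} that
\begin{equation}\label{eq:local}
\frac{V(x)-V(\bx)}{x-\bx}=\frac\lambda X-1+\LO(X).
\end{equation}
The unknown series $s$ and $m$ occur neither in~\eqref{eq:three} nor
in~\eqref{eq:local}.

\begin{proposition}\label{prop:unique}
The series $V$ is the only element of $\Hc$ that satisfies~\eqref{eq:three}
and~\eqref{eq:local}.
\end{proposition}

\begin{proof}
Let $f$ be the difference of two solutions. The monomials $1$ and $x$ form a
basis of $\Q[x,\bx]$ modulo $X$. Dividing $Xf\in\bx^2\Q[x]((t))$ twice by $X$,
we can thus write
\[
f(x)=\frac{f_0+f_1x}X+f_2+f_3x+Xh(x),
\qquad f_i\in\Q((t)),\quad h\in\Q[x]((t)).
\]
Then $(f(x)-f(\bx))/(x-\bx)=f_1/X+f_3+\LO(X)$, so that $f_1=f_3=0$.

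Write $Xh(x)=h(0)X+h'(0)+x\tilde h(x)$. The series $\tilde h$ lies in
$\Q[x]((t))$, and its valuation in $t$ is at least that of $h$. The equation
$f(x)+f(\bx)=f(y_0)$ reads
\[
\frac{2f_0}X+2f_2+X\big(h(x)+h(\bx)\big)
=\eps f_0X+f_2+\frac{\lambda h(0)}X+h'(0)+y_0\tilde h(y_0).
\]
The coefficients of $X^{-1}$ and $X^0$ give $2f_0=\lambda h(0)$ and
$f_2=h'(0)$. What remains is
\[
h(x)+h(\bx)-\tfrac12h(0)=\frac{y_0}X\,\tilde h(y_0).
\]
Suppose that $h\ne0$, and let $p(x)$ be its first non-zero coefficient in $t$.
As $y_0/X$ is a multiple of $t$, we get $p(x)+p(\bx)=p(0)/2$. This forces the
polynomial $p$ to be zero, a contradiction. Hence $h=0$, and then $f=0$.
\end{proof}

\subsection{A cubic with prescribed discriminant}

We first explain the choice of $G$ and $F$. The series $V(x)$, $V(\bx)$ and
$-V(y_0)$ add up to zero. It is natural to view them as the three branches of a
function of $X$, which meet when $x=\bx$ or $y_0=\by_0$, that is, when
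$X\in\{-1,3,-\lambda,\lambda/3\}$. The $x/y$-symmetry acts by
$X\mapsto\lambda/X$. For any $a$ and $b$, we have
\begin{equation}\label{eq:sym}
G\Big(\frac\eps\xi;\frac\lambda X\Big)=-\frac\eps{X\xi^3}\,G(\xi;X),\qquad
F\Big(\frac\eps\xi;\frac\lambda X\Big)=-F(\xi;X).
\end{equation}
The values~\eqref{eq:ab} put the branch points of $G$ in the right places, as
the next lemma shows. The three coefficients of $F$ are then dictated by the
linear conditions~\eqref{eq:three} and~\eqref{eq:local}.

From now on we write
\[
\begin{gathered}
N=1+3v-v^3,\qquad \beta=\frac b\eps=\frac N{v(1-v^2)},\qquad
\nu=(1-v^2)(1+v+v^2)=\frac{w^2+3}4,\\
E=\frac1u+18u-27u^3=\lambda+\frac9\lambda-2 .
\end{gathered}
\]

\begin{lemma}\label{lem:disc}
The discriminant of $G$ with respect to $\xi$ is
\[
\frac{a^2b^2}{w^2}\,(X+1)(X-3)(1+\eps X)(1-3\eps X).
\]
Moreover, $a\in\Q(t,v)$.
\end{lemma}

\begin{proof}
Put $a=\sqrt\eps\,\alpha$, $\xi=\sqrt\eps\,\eta$ and $z=\sqrt\eps\,X$. The
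discriminant of $G$ is $\eps^3D(z)$, where $D(z)$ is the discriminant of
\begin{equation}\label{eq:eta}
\eta^3+(\alpha-\beta z)\eta^2+(\beta-\alpha z)\eta-z .
\end{equation}
The usual formula gives $D(z)=c_0(1+z^4)+c_1(z+z^3)+c_2z^2$, with
\begin{gather*}
c_0=\beta^2(\alpha^2-4\beta),\qquad
c_1=2\alpha\big(\alpha^2(2-\beta)-\beta(\beta-3)^2\big),\\
c_2-6c_0=(\alpha^2-\beta^2)^2-24\beta(\alpha^2-\beta^2)
+18(\alpha^2+\beta^2)-27 .
\end{gather*}
At $z=\pm1$, the cubic~\eqref{eq:eta} factors as
$(\eta\mp1)\big(\eta^2+(\alpha\mp\beta\pm1)\eta+1\big)$. Therefore
\begin{equation}\label{eq:Dpm}
(c_2+2c_0)^2-4c_1^2=D(1)D(-1)
=\big(\alpha^2-(\beta-3)^2\big)^3\big(\alpha^2-(\beta+1)^2\big).
\end{equation}

We now express the ratios $c_i/c_0$ in terms of $u$. By~\eqref{eq:ab},
$\alpha^2=\beta w^2/\nu=4\beta-3\beta/\nu$. Let $g=(1+3u)/(u(1-u))$. The
definitions of $u$ and $\beta$ give
\begin{equation}\label{eq:small}
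1-u=\frac{(1+2v)(1-v^2)}N,\qquad \beta-1=\frac{1+2v}{v(1-v^2)},
\end{equation}
and then $u(1-u)(\beta-g)=u(1-v)/v-1=-3v/N$. It follows that
$(\beta-1)(\beta-g)=-3\beta/\nu$ and $(\beta-1)^2=u(1-u)^2\beta^3/\nu$. In
other words,
\[
\alpha^2=\beta^2+3\beta-g(\beta-1),\qquad
c_0=-\frac{3(\beta-1)^2}{u(1-u)^2}.
\]
With this value of $\alpha^2$, we find $c_2-6c_0=(\beta-1)^2(g^2+18g-27)$.
Hence
\[
\frac{c_2}{c_0}
=6-\frac13\left(\frac{(1+3u)^2}u+18(1+3u)(1-u)-27u(1-u)^2\right)
=-\frac{E+6}3 .
\]
Likewise, the right-hand side of~\eqref{eq:Dpm} equals
$(\beta-1)^4(g-9)^3(g-1)$, where $u(1-u)(g-9)=(1-3u)^2$ and
$u(1-u)(g-1)=(1+u)^2$. Since $(1-3u)^3(1+u)/u=E-8$, dividing~\eqref{eq:Dpm} by
$c_0^2$ yields
\[
\frac{E^2}9-\frac{4c_1^2}{c_0^2}=\frac{(E-8)^2}9,
\qquad\text{that is,}\qquad
\frac{c_1^2}{c_0^2}=\frac49(E-4)=\frac{4(1-3\eps)^2}{9\eps}.
\]
As $\eps^3c_0=b^2(a^2-4b)=-3a^2b^2/w^2$, the discriminant of $G$ is
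\[
-\frac{3a^2b^2}{w^2}\left(1\pm\frac23(1-3\eps)(X+\eps X^3)
-\frac13(1+4\eps+9\eps^2)X^2+\eps^2X^4\right).
\]
At $t=0$ we have $G=\xi(\xi-\bx)(\xi-x)$, with discriminant $(X+1)(X-3)$. So
the sign is $+$, and the above expression factors as claimed.

Finally, $\sqrt\eps\,c_1/c_0=\frac23(1-3\eps)$ is non-zero, and it is the
product of $a$ by an element of $\Q(v)$. Hence $a\in\Q(t,v)$.
\end{proof}

\subsection{The three roots}

By Hensel's lemma, $G$ has three roots $\xi_1,\xi_2,\xi_3$ in $\Q(x)[[t]]$,
with constant terms $\bx$, $x$ and $0$. We have $\xi_1=\xi(x)$ and
$\xi_2=\xi(\bx)$. Taking a square root in Lemma~\ref{lem:disc}, with the sign
fixed by $t=0$, gives
\begin{equation}\label{eq:delta}
\delta:=(\xi_1-\xi_2)(\xi_1-\xi_3)(\xi_2-\xi_3)=(\xi_1-\xi_2)\,G'(\xi_3)
=\frac{ab}w\,(\bx-x)\sqrt{(1+\eps X)(1-3\eps X)} .
\end{equation}

\begin{lemma}\label{lem:roots}
We have $x\xi(x)\in1+t\,\Q[x][[t]]$ and $\xi_3=\eps/\xi(y_0)$.
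\end{lemma}

\begin{proof}
At $t=0$ we have $G'(0)=1$. Hence Hensel's lemma applies over $\Q[X]$: the root
$\xi_3$ lies in $\Q[X][[t]]$, and $G'(\xi_3)$ is invertible in this ring. By
\eqref{eq:delta} and the identity $\xi_1+\xi_2=bX-a-\xi_3$, it follows that
$\xi_1\in\Q[x,\bx][[t]]$.

On the other hand, $x\xi_1$ is a root of the polynomial $x^3G(\bx\chi)$ in
$\chi$, whose coefficients lie in $\Q[x][[t]]$. At $t=0$ this polynomial is
$\chi(\chi-1)(\chi-x^2)$, and its derivative at $\chi=1$ is $1-x^2$, a unit of
$\Q[[x]]$. By Hensel's lemma again, the coefficients of $x\xi_1$ have no pole
at $x=0$. This proves the first statement.

We may now replace $x$ by $y_0$ in the identity $G(\xi(x);X)=0$. This gives
$G(\xi(y_0);\lambda/X)=0$. By~\eqref{eq:sym}, $\eps/\xi(y_0)$ is a root of
$G(\,\cdot\,;X)$. It is a multiple of $t$, so it is $\xi_3$.
\end{proof}

\subsection{The series $V(x)$}\label{sec:V}

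Let $\widetilde V(x)=wF(\xi(x))/(ab(b+\eps))$. By Lemma~\ref{lem:roots}, this
series belongs to $\Hc$. We show that it satisfies the two conditions of
Proposition~\ref{prop:unique}.

From~\eqref{eq:G} we read $\sum_i\xi_i=bX-a$ and
$\sum_i\eps/\xi_i=b\lambda/X-a$. Therefore
\begin{equation}\label{eq:trace}
F(\xi_1)+F(\xi_2)+F(\xi_3)
=ab\Big(X-\frac\lambda X\Big)\big((b-2\eps)-(b+\eps)+3\eps\big)=0 .
\end{equation}
By Lemma~\ref{lem:roots} and~\eqref{eq:sym}, we have
$F(\xi_3;X)=-F(\xi(y_0);\lambda/X)$. So~\eqref{eq:trace} states that
$\widetilde V$ satisfies~\eqref{eq:three}.

For the second condition we use, for $i\ne j$, the identity
\begin{equation}\label{eq:quot}
\frac{F(\xi_i)-F(\xi_j)}{\xi_i-\xi_j}
=a(b-2\eps)\Big(1+\frac\eps{\xi_i\xi_j}\Big)
-b(b+\eps)\Big(\frac1{\eps X}+\frac{\eps X}{\xi_i\xi_j}\Big).
\end{equation}
Near $X=0$ we have $\xi_3=\eps^2X/b+\LO(X^2)$ and $\xi_1\xi_2=b+\LO(X)$. With
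$\kappa=a\eps(b-2\eps)/b^2$, this gives
\[
\frac{F(\xi_1)-F(\xi_2)}{\xi_1-\xi_2}
=-\frac{b(b+\eps)}{\eps X}\big(1-\kappa X+\LO(X^2)\big),\qquad
G'(\xi_3)=b\big(1-\kappa X+\LO(X^2)\big).
\]
When we take the value of $\xi_1-\xi_2$ from~\eqref{eq:delta}, the factors
$1-\kappa X$ cancel, and
\[
\frac{\widetilde V(x)-\widetilde V(\bx)}{x-\bx}
=\frac{\sqrt{(1+\eps X)(1-3\eps X)}}{\eps X}\,\big(1+\LO(X^2)\big)
=\frac\lambda X-1+\LO(X).
\]
This is~\eqref{eq:local}. By Proposition~\ref{prop:unique}, $V=\widetilde V$.

\subsection{Back to $M(0,x)$, $M(0,0)$ and $M_x(0,0)$}

We have $\eps X(\by_0-y_0)=\sqrt{(1+\eps X)(1-3\eps X)}$, since both sides have
the same square and the same constant term. Combining~\eqref{eq:UfromV}
with~\eqref{eq:delta} and the value of $V$, we obtain
\begin{equation}\label{eq:Ucyc}
U(x)=\frac{\eps(x-\bx)}{b+\eps}\cdot\frac{F(\xi_2)-F(\xi_3)}\delta .
\end{equation}
Here $\delta=(\xi_2-\xi_3)G'(\xi_1)$ and $\xi_2\xi_3=\eps^2X/\xi_1$.
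So~\eqref{eq:quot} turns~\eqref{eq:Ucyc} into the second formula
of~\eqref{eq:sol}.

It remains to expand $V$ at $x=0$. On the one hand, \eqref{eq:UV} gives
\[
V(x)=(1+2s)X+6m-1-\lambda+\LO(x).
\]
On the other hand, $1/\xi=\LO(x)$, so the equation $G(\xi)/\xi^2=0$ gives
$X/\xi=1/b+\LO(x)$ and $\xi=bX-a+a\eps/b+\LO(x)$. Hence
\[
F(\xi)=(b-\eps)\left(abX-\frac{a^2(b-2\eps)}b-\frac{(b+\eps)^2}\eps\right)
+\LO(x).
\]
Comparing the two expansions gives~\eqref{eq:sm}, and
Theorem~\ref{thm:explicit} is proved.

\section{The degrees}\label{sec:degrees}

Let $\LL=\Q(t,v,w)$. By Lemma~\ref{lem:disc}, this field contains $a$ and $b$.

\subsection{The series $M(0,0)$ and $M_x(0,0)$}

\begin{lemma}\label{lem:24}
The field $\LL$ has degree $24$ over $\Q(t)$, and $\LL=\Q(t,s)=\Q(t,m)$.
\end{lemma}

\begin{proof}
The rational function $E$ has degree $4$ in $u$, and $u$ has degree $3$ in $v$.
So $[\Q(v):\Q(E)]=12$. The field $\Q(t)=\Q(\lambda)$ is the quadratic extension
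of $\Q(E)$ generated by a square root of $\Theta=(E+8)(E-4)$.

We have $E+8=(1+3u)^3(1-u)/u$. By~\eqref{eq:small}, $\Theta$ has a simple zero
at $v=1$. At this point $w^2$ takes the value $-3$. Hence none of $\Theta$,
$w^2$ and $w^2\Theta$ is a square in $\Q(v)$, and $[\LL:\Q(v)]=4$. It follows
that $[\LL:\Q(t)]=12\cdot4/2=24$.

Now put $\sigma=1+2s$ and $\tau=\eps(1+\lambda-6m)$. By~\eqref{eq:sm}, both lie
in $w\,\Q(t,v)$ and have constant term $1$. It thus suffices to prove that each
of $\sigma^2$ and $\tau^2$ generates $\Q(t,v)$ over $\Q(t)$. Using
$a^2/w^2=\eps\beta/\nu=\eps/(u(1-v^2)^2)$, we derive from~\eqref{eq:sm} that
\[
\sigma^2=w^2\Big(\frac{\beta-1}{\beta+1}\Big)^2,\qquad
\tau^2=\frac\eps u\,\rho^2,\quad\text{where}\quad
\rho=\frac{(\beta-1)\big(w^2(\beta-2)+\nu(\beta+1)^2\big)}
{(1-v^2)\,\beta^2(\beta+1)}\in\Q(v).
\]
Replace $v$ by one of its other conjugates over $\Q(t)$, seen as a Puiseux
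series in $t$. We show that neither $\sigma^2$ nor $\tau^2$ then tends to $1$
as $t\to0$. This implies that they are fixed by no embedding of $\Q(t,v)$ over
$\Q(t)$ except the identity, as required.

Since $E\sim1/t$, the conjugate tends to a pole of $E$, seen as a function of
$v$. The pole $v=0$ is simple, so it is the limit of the original series only.
Two cases remain.
\begin{itemize}
\item The limit is a root $\zeta$ of $1+v+v^2$. Then $u\to0$, so that
$\eps/u\to1$. Also $\nu\to0$, $w^2\to-3$ and $\beta\to1-\zeta$. In the limit,
$|\beta-1|=|\beta-2|=1$, $|\beta|^2=|1-v^2|^2=3$ and $|\beta+1|^2=7$. Hence
$|\sigma^2|\to3/7$ and $|\tau^2|\to1/21$.
\item The limit is a root of $N$. This cubic is irreducible over $\Q$, and its
three roots are real. As $\beta\to0$, the limit of $\sigma^2-1$ is the value of
$w^2-1=4v(1-v^2-v^3)$ at this root, which is not zero. Moreover $u\to\infty$,
so that $\eps u^3\to-1/27$. The rational function $\rho/u^2\in\Q(v)$ has a real
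or infinite limit. Hence the limit of $\tau^2=\eps u^3(\rho/u^2)^2$ is
non-positive or infinite.\qedhere
\end{itemize}
\end{proof}

In particular, $M(0,0)$ and $M_x(0,0)$ have degree $24$ over $\Q(t)$.

\subsection{The series $M(x,0)$ and $M(0,x)$}

We work in an algebraic closure of $\Q(t,x,y)$, and denote by $\KK$ the
algebraic closure of $\Q(t)$ in it.

\begin{lemma}\label{lem:irr}
Let $\FF\supseteq\LL$ be a field over which $x$ is transcendental. Then $G$ is
irreducible over $\FF(x)$. The series $U(x)$ and $V(x)$ lie in $\LL(x,\xi(x))$,
and have degree $3$ and trace $0$ over $\FF(x)$.
\end{lemma}

\begin{proof}
We have $G=\xi(\xi^2+a\xi+b)-X(b\xi^2+a\eps\xi+\eps^2)$. The roots of the first
quadratic factor have valuation $0$ in $t$, and those of the second have
valuation $1$. So the two coefficients of this linear polynomial in $X$ are
coprime, and $G$ is irreducible over $\FF(X)$. Being cubic, it remains
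irreducible over the quadratic extension $\FF(x)$.

By~\eqref{eq:sol}, $U$ and $V$ lie in $\LL(x,\xi(x))$. Their conjugates are
obtained by permuting the $\xi_i$ cyclically, which fixes $\delta$. Hence both
traces vanish, by~\eqref{eq:trace} and~\eqref{eq:Ucyc}. Finally, $U$ and $V$
are non-zero by~\eqref{eq:UV}, so they do not belong to $\FF(x)$.
\end{proof}

The next lemma lets us descend from $\KK$ to $\Q(t)$. In it, $\mathbf x$ stands
for $x$ or for $(x,y)$.

\begin{lemma}\label{lem:descent}
Let $f$ have the same degree $d$ over $\LL(\mathbf x)$ and over
$\KK(\mathbf x)$. Assume that every automorphism of $\KK$ over $\Q(t)$ that
fixes the trace of $f$ over $\KK(\mathbf x)$ also fixes $s$. Then $f$ has
degree $24d$ over $\Q(t,\mathbf x)$.
\end{lemma}

\begin{proof}
The monic minimal polynomial $\mu$ of $f$ over $\KK(\mathbf x)$ has its
coefficients in $\LL(\mathbf x)$. An automorphism of $\KK$ over $\Q(t)$ that
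fixes $\mu$ fixes the trace, hence $s$, hence $\LL$ by Lemma~\ref{lem:24}. So
$\mu$ has exactly $24$ conjugates. Their product is the minimal polynomial of
$f$ over $\Q(t,\mathbf x)$.
\end{proof}

By~\eqref{eq:UV} and Lemma~\ref{lem:irr}, the series $tXM(x,0)$ and $txM(0,x)$
have degree $3$ over $\LL(x)$ and over $\KK(x)$. Their traces are
\[
s\Big(X-\frac\lambda X\Big)-3m+\bx\Big(\frac\lambda X-1\Big)
\qquad\text{and}\qquad \frac{3s-2x-\bx}X .
\]
An automorphism that fixes either of them fixes $s$; for the first one, we use
the linear independence of $X-\lambda/X$ and $1$ over $\KK$. By
Lemma~\ref{lem:descent}, $M(x,0)$ and $M(0,x)$ have degree $72$ over $\Q(x,t)$.

\subsection{Back to $M(x,y)$ and $P(x,y)$}

Solving~\eqref{eq:MUV} for $M(x,y)$, and then using~\eqref{eq:P}, we find
\begin{align*}
3tyM(x,y)&=\frac{s-\bx}X+\frac{s-y}Y-\frac{V(x)}{\lambda-XY}
+\frac{\big(\lambda-(1+2\bx)Y\big)U(y)+V(y)}{2(\lambda-XY)},\\
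3txyP(x,y)&=\frac{x-s}X+\frac{y-s}Y
+\frac{\big((1+2y)X-\lambda\big)U(x)-V(x)}{2(\lambda-XY)}
+\frac{\big((1+2x)Y-\lambda\big)U(y)-V(y)}{2(\lambda-XY)}.
\end{align*}
Each right-hand side has the form $f=r+p+q$, with
\[
r\in\pm s\Big(\frac1X+\frac1Y\Big)+\Q(x,y),\qquad
p\in\LL(x,y,\xi(x)),\qquad q\in\LL(x,y,\xi(y)).
\]
By Lemma~\ref{lem:irr}, $p$ and $q$ have trace $0$. They are non-zero: indeed
$U$ and $V$ are non-zero, and wherever $U$ occurs, its coefficient in the
numerator depends on the other variable. Thus $p$ has three distinct conjugates
$p_1,p_2,p_3$ over $\KK(x,y)$, and likewise $q$ has three distinct conjugates
$q_1,q_2,q_3$.

Apply Lemma~\ref{lem:irr} with $\FF$ the algebraic closure of $\KK(y)$. The
Galois group of $G$ over $\FF(x)$ is transitive, so it contains a $3$-cycle.
Hence some automorphism over $\KK(x,y)$ permutes the $p_i$ cyclically and fixes
every $q_j$. The same holds with the roles of $p$ and $q$ exchanged. So the
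conjugates of $f$ over $\KK(x,y)$ are the nine elements $r+p_i+q_j$.

These nine elements are distinct. Suppose that $p_i-p_{i'}=q_{j'}-q_j$. The
left-hand side is then fixed by the cyclic permutation of the $p_i$, while its
three images add up to zero. So both sides vanish, which gives $i=i'$ and
$j=j'$.

Therefore $f$ has degree $9$ over $\KK(x,y)$. It also has degree $9$ over
$\LL(x,y)$, since it lies in $\LL(x,y,\xi(x),\xi(y))$. Its trace is $9r$, and
an automorphism that fixes $r$ fixes $s$. By Lemma~\ref{lem:descent}, $M(x,y)$
and $P(x,y)$ have degree $24\cdot9=216$ over $\Q(x,y,t)$. The proof of
Theorem~\ref{thm:main} is complete. \qed

\end{document}
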